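\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Residual Inducing Data and the $L$-Function of $E_6$]{Residual Inducing Data and the Standard $L$-Function of $E_6$: the non-generic case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F66; Secondary 11F70, 22E55}
\keywords{Eisenstein series, residual spectrum, Speh representation, exceptional group, non-generic automorphic representation}

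\begin{abstract}
Let $\pi$ be a cuspidal automorphic representation of the adjoint group $E_6$ over a number field, whose standard $L$-function has a pole at $s=1$. We prove that for every Hecke character $\chi$, each nontrivial zero of $L(s,\chi)$ is a zero of $L^S(s,\pi\times\chi)$ of at least the same order. The only possible exceptions are real zeros of characters with $\chi^6=1$. The quotient is the degree $26$ Euler product expected to come from $F_4$, and we obtain its holomorphy in the critical strip, away from the real axis when $\chi^6=1$. For an arbitrary cuspidal $\pi$, we also restrict the poles of $L^S(s,\pi\times\chi)$ in $\Real(s)>-1/2$. Genericity is not assumed. The proofs use Eisenstein series on $E_8$ induced from residual representations.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Langlands \cite{La1} obtained the meromorphic continuation of a list of Euler products from the constant terms of Eisenstein series. His argument applies to every cuspidal representation. Finer properties of these functions have mostly been reached through a Whittaker coefficient, as in the work of Shahidi \cite{Sh}. For classical groups this restriction was lifted by the generalized doubling method of Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK,CFK}, whose Eisenstein series are induced from Speh representations. No such integral is known for $E_6$. There the degree $27$ $L$-function is on Langlands' list, but both \cite{Sh} and the integral of Ginzburg \cite{G} require genericity.

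In this paper we use residual inducing data to study this $L$-function for arbitrary cuspidal representations. Our main concern is the expectation that an $L$-function with a pole at $s=1$ is divisible by the zeta function. For zeta functions of number fields this is Dedekind's conjecture, and in general it is a consequence of Selberg's conjectures (see \cite{CG}).

Let $F$ be a number field with ring of adeles $\A$. Let $H$ be the split adjoint group of type $E_6$ over $F$ or, more generally, the adjoint group of a Levi subgroup of type $E_6$ in an $F$-form of $E_8$. Let $\pi$ be an irreducible cuspidal automorphic representation of $H(\A)$ and $\chi$ be a Hecke character. Throughout, Hecke characters are taken to be trivial on $\R_{>0}$, embedded diagonally at the archimedean places. This only amounts to a shift of $s$. Let $S$ be a finite set of places, containing the archimedean ones, outside which $H$ is split and all data are unramified. Put
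\begin{align*}
L^S(s,\pi\times\chi)=\prod_{v\notin S}\det(1-r(t_v)\chi(v)q_v^{-s})^{-1},
\end{align*}
where $t_v$ is the Satake parameter of $\pi_v$, $r$ is a $27$-dimensional irreducible representation of the dual group, and $\chi(v)$ is the value of $\chi_v$ on a uniformizer. For $\chi=1$ we write $L^S(s,\pi)$. We call a complex number \emph{exceptional for $\chi$} if it is real and $\chi^6=1$. Thus if $\chi^6\ne1$, no point is exceptional.

\begin{theo}\label{theo:main}
Assume that $L^S(s,\pi)$ has a pole at an integer $a\geq1$. Let $\rho$ be a point with $0<\Real(\rho)<1$ which is not exceptional for $\chi$. Then
\begin{align*}
\ord_{s=\rho+j}L^S(s,\pi\times\chi)\geq\ord_{s=\rho}L^S(s,\chi),\qquad j=0,\ldots,a-1.
\end{align*}
Consequently
\begin{align}\label{eq:26}
L^S(s,\pi\times\chi)/L^S(s,\chi)
\end{align}
is holomorphic at every non-exceptional point of the half-plane $\Real(s)>0$.
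\end{theo}

When the rightmost pole is at $s=1$, one expects $\pi$ to be a functorial lift from $F_4$. Since $27=1+26$ on $F_4(\C)$, the function \eqref{eq:26} is then the twisted standard $L$-function of $F_4$. A pole at a larger integer $a$ should come from a summand of dimension $2a-1$ for Arthur's $\SL_2$, and this predicts the zeros $\rho+j$. The theorem establishes these predictions without a lift or a parameter. To our knowledge it is new even for generic $\pi$. In that case it gives an entire completed $L$-function of degree $26$, under a local hypothesis (Corollary~\ref{cor:generic}).

Our second result makes no assumption on $\pi$. The Eisenstein series on $E_7$ controls the poles of $L^S(s,\pi\times\chi)$ only in $\Real(s)\geq0$. Inducing from the simplest Speh representation, a character of $\GL_2$, we can go further to the left.

\begin{theo}\label{theo:left}
For every $\pi$ and $\chi$, the product
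\begin{align*}
L^S(s,\pi\times\chi)\,L^S(2s+1,\pi^{\vee}\times\chi^2)\,L^S(3s+1,\chi^3)
\end{align*}
is holomorphic at every point of $\Real(s)>-1/2$ which is not exceptional for $\chi$.
\end{theo}

These results fall short of what the doubling method achieves for classical groups. In particular we do not prove the functional equation of $L^S(s,\pi\times\chi)$ for non-generic $\pi$, which is the main open problem in this direction. The obstacles are described in Remark~\ref{remark:limits}.

The idea of the proof is the following. The relative root system of $E_6$ inside $E_8$ is of type $G_2$. Three of the six positive roots carry the degree $27$ $L$-function and the other three carry Hecke $L$-functions. A pole of $L^S(s,\pi)$ lets us take a residue of the two-variable Eisenstein series. In the constant term of this residue, each zero of $L(s,\chi)$ produces an apparent pole. An actual pole would give a square-integrable automorphic form on which a self-adjoint operator has a non-real eigenvalue. So the pole must be cancelled, and only the degree $27$ factors can cancel it.

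The use of the residual spectrum to exclude poles of $L$-functions is due to Kim \cite{K}; see also Kim and Shahidi \cite{KS}. Cancellation between zeros of $L$-functions in iterated residues is familiar from Langlands' treatment of $G_2$ \cite[Appendix~III]{La2}, and from work on Eisenstein series with residual data, e.g., \cite{M,GS,He}. There the factorization of the $L$-functions is known and is used to locate the poles of the series. We argue in the opposite direction.

The best known automorphic case of the divisibility problem is $L(s,\tau\times\tau^{\vee})/\zeta_F(s)$, for $\tau$ cuspidal on $\GL_n$. It was settled for $n=2$ by Shimura \cite{Shim} and Gelbart and Jacquet \cite{GJ}; for $n=3$ and $4$ see Hundley and Zhang \cite{HZ} and Yang \cite{Y}. Jacquet and Zagier \cite{JZ} related it to Dedekind's conjecture. Proofs of Artin holomorphy and of the Riemann hypothesis for finite order Hecke characters have recently appeared; see Liu \cite{Liu} and the references there. We do not use these results. They imply that the only zero which Theorem~\ref{theo:main} can miss is $\rho=1/2$.

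In \S~\ref{global} we form the residues of the Eisenstein series and prove their holomorphy (Theorem~\ref{theorem:holomorphy}). In \S~\ref{local} we pass from intertwining operators to Euler products. Theorem~\ref{theo:main} is deduced in \S~\ref{proof main} and Theorem~\ref{theo:left} in \S~\ref{proof left}.

\section{The global construction}\label{global}
\subsection{The Eisenstein series}\label{series}
Let $G$ be an $F$-group of type $E_8$, with the simple roots numbered as in Bourbaki. Assume that the standard parabolic subgroup $Q=L\ltimes V$ obtained by removing $\alpha_7$ and $\alpha_8$ is defined over $F$. The center $Z$ of $L$ is a split torus, whose cocharacter lattice is spanned by the fundamental coweights $\varpi_7^{\vee}$ and $\varpi_8^{\vee}$, and $H=L/Z$. We regard $\pi$ as a cuspidal representation of $L(\A)$ trivial on $Z(\A)$.

The fundamental weights $\varpi_7,\varpi_8$ form a basis of the rational characters of $L$. Write $\lambda=(x,y)$ for $x\varpi_7+y\varpi_8$, where $x,y\in\C$. From the inverse Cartan matrix,
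\begin{align}\label{eq:pairings}
\langle\lambda,\varpi_7^{\vee}\rangle=3(2x+y),\qquad\langle\lambda,\varpi_8^{\vee}\rangle=3x+2y.
\end{align}
The subgroup $Q$ is the only standard parabolic subgroup in its associate class. The group $W=N_G(L)/L$ is dihedral of order $12$. It is generated by reflections $s_7$ and $s_8$, coming from the Levi subgroups of types $E_7$ and $E_6\times A_1$, which act by
\begin{align}\label{eq:reflections}
s_7(x,y)=(-x,3x+y),\qquad s_8(x,y)=(x+y,-y).
\end{align}
They preserve the positive definite form $q(\lambda)=6x^2+6xy+2y^2$.

For Hecke characters $\mu$ and $\nu$ put
\begin{align*}
\sigma=\pi\otimes(\mu\circ\varpi_7)(\nu\circ\varpi_8),\qquad
\sigma_{\lambda}=\sigma\otimes|\varpi_7|^x|\varpi_8|^y,\qquad
W_{\sigma}=\{w\in W:w\sigma\cong\sigma\}.
\end{align*}
Fix a maximal compact subgroup $K$ of $G(\A)$ in good position. For a standard $K$-finite section $f$ of $\Ind_{Q(\A)}^{G(\A)}(\sigma_{\lambda})$ (normalized induction), let $E(f,\lambda)$ be the Eisenstein series. Let $M(w,\lambda)$, $w\in W$, be the intertwining operators. We will use the following parts of Langlands' theory \cite{La2}, as presented in \cite{MW}.
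\begin{enumerate}
\item[(E1)] The series and the operators are meromorphic, with singularities along root hyperplanes, and $M(w'w,\lambda)=M(w',w\lambda)M(w,\lambda)$ for all $w,w'\in W$. The constant term of $E(f,\lambda)$ along $Q$ is $\sum_{w\in W}M(w,\lambda)f$, and its cuspidal components along the other standard parabolic subgroups vanish. Leading Laurent coefficients of the series are automorphic forms, and taking them commutes with taking cuspidal components (\cite[II.1.7, IV.1.8--IV.1.11]{MW}).
\item[(E2)] The operator $M(s_7,\lambda)$ depends only on $x$. Its poles in $\Real(x)>0$ are simple and real, and there are none unless $s_7\in W_{\sigma}$. The same holds for $M(s_8,\lambda)$ and $y$, and with $w\sigma$ in place of $\sigma$ (\cite[IV.1.11, IV.3]{MW}).
\item[(E3)] An automorphic form whose cuspidal components all vanish is zero. A form whose only cuspidal component is along $Q$ is square-integrable, provided that the real parts of its exponents pair negatively with both $\varpi_7^{\vee}$ and $\varpi_8^{\vee}$ (\cite[I.3.7, I.4.11]{MW}).
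\item[(E4)] Let $\mathfrak{X}$ be the set of isomorphism classes $(w\sigma)_{\lambda}$, and let $L^2_{\mathfrak{X}}$ be the closed span of the pseudo-Eisenstein series $\theta_{\Phi}$ attached to sections $\Phi$ on $\mathfrak{X}$. Let $h$ be a $W_{\sigma}$-invariant entire function of $\lambda$, bounded whenever $\Real(\lambda)$ is bounded. Extend it to $\mathfrak{X}$ by $h((w\sigma)_{w\lambda})=h(\lambda)$. Then $\theta_{\Phi}\mapsto\theta_{h\Phi}$ defines a bounded operator $\Delta(h)$ on $L^2_{\mathfrak{X}}$, which is self-adjoint if $h(-\overline{\lambda})=\overline{h(\lambda)}$ (\cite[III.2.1]{MW}).
\end{enumerate}

\subsection{Residual inducing data}\label{residues}
Let $\{k,k'\}=\{7,8\}$. For $1\leq j\leq6$ let $w_j=\cdots s_ks_{k'}s_k$ be the alternating product of $j$ reflections, with $s_k$ on the right. Then $w_6$ acts by $-1$ and $w_5=s_{k'}w_6$. By (E1), $M(w_j,\lambda)$ is a composition of $j$ operators of rank one. According to \eqref{eq:reflections}, the $i$-th of these depends only on the linear form $\beta_i(\lambda)$ in the following table.
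\begin{align}\label{eq:table}
\begin{array}{c|cccccc}
&\beta_1&\beta_2&\beta_3&\beta_4&\beta_5&\beta_6\\\hline
k=7&x&3x+y&2x+y&3x+2y&x+y&y\\
k=8&y&x+y&3x+2y&2x+y&3x+y&x
\end{array}
\end{align}
In both rows $\beta_2$ and $\beta_3$ are positive combinations of $\beta_1$ and $\beta_4$, and by \eqref{eq:pairings}, $\beta_3$ and $\beta_4$ are positive multiples of the two fundamental coweights. One also checks that
\begin{align}\label{eq:symmetries}
\beta_4\circ s_k=\beta_4,\qquad\beta_3\circ s_{k'}=\beta_3,\qquad\beta_4\circ s_{k'}=\beta_2,\qquad q=A\beta_1^2+B\beta_4^2,
\end{align}
where $\{A,B\}=\{1/2,3/2\}$.

Fix a real number $a>0$ and let $\ell$ be the complex line $\beta_1(\lambda)=a$. Among the twelve operators $M(w,\lambda)$, only the $M(w_j,\lambda)$ can be singular along $\ell$, and by (E2) their poles along $\ell$ are at most simple. By (E1) and (E3), the pole of $E(f,\lambda)$ along $\ell$ is at most simple as well. Define meromorphic functions on $\ell$ by
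\begin{align*}
\mathcal{E}(f,\lambda)=\big[(\beta_1(\lambda)-a)E(f,\lambda)\big]\big|_{\ell},\qquad
R_j(\lambda)=\big[(\beta_1(\lambda)-a)M(w_j,\lambda)\big]\big|_{\ell}.
\end{align*}
The constant term of $\mathcal{E}(f,\lambda)$ along $Q$ is $\sum_{j=1}^6R_j(\lambda)f$. For $k=7$, $\mathcal{E}$ is a Heisenberg Eisenstein series induced from a residual representation of $E_7$. For $k=8$, $a=1$ and $\nu=1$, it is induced from $\pi$ and a one-dimensional representation of the factor of type $A_1$.

\begin{theorem}\label{theorem:holomorphy}
Let $\lambda_0\in\ell$ satisfy $\Real\beta_4(\lambda_0)>0$. Assume that $\lambda_0$ is not real, or that $W_{\sigma}\subset\{1,s_k\}$. Then $R_1,\ldots,R_6$ are holomorphic at $\lambda_0$.
\end{theorem}

The condition on $W_{\sigma}$ is checked using the next claim.
\begin{claim}\label{claim:stabilizer}
Assume $\chi^6\ne1$. If $(\mu,\nu)=(1,\chi)$ then $W_{\sigma}\subset\{1,s_7\}$, and if $(\mu,\nu)=(\chi,1)$ then $W_{\sigma}\subset\{1,s_8\}$. Moreover, for $(\mu,\nu)=(\chi,1)$ we have $s_7\notin W_{\sigma}$ as soon as $\chi^3\neq1$.
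\end{claim}
\begin{proof}
Write $\sigma=\pi\otimes(\chi\circ\varpi)$ with $\varpi\in\{\varpi_7,\varpi_8\}$. If $w\in W_{\sigma}$, comparing central characters shows that $\chi\circ(\varpi-w\varpi)$ is trivial on $Z(\A)$. Record a character of $Z$ by its pairings with $\varpi_7^{\vee}$ and $\varpi_8^{\vee}$. By \eqref{eq:pairings} and \eqref{eq:reflections}, the orbits of $\varpi_8$ and $\varpi_7$ become
\begin{align*}
\{\pm(3,2),\pm(3,1),\pm(0,1)\},\qquad\{\pm(6,3),\pm(3,3),\pm(3,0)\},
\end{align*}
with $\varpi$ itself listed first. If $w\varpi\ne\varpi$, the greatest common divisor of the coordinates of $\varpi-w\varpi$ divides $6$, whence $\chi^6=1$. The stabilizers of $\varpi_8$ and $\varpi_7$ in $W$ are $\{1,s_7\}$ and $\{1,s_8\}$, respectively. Finally $\varpi_7-s_7\varpi_7$ corresponds to $(3,0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:holomorphy}}
The operator $R_1$ is constant on $\ell$. For $i=2,3,4$ we have $\Real\beta_i(\lambda_0)>0$. If $\lambda_0$ is not real, neither is $\beta_i(\lambda_0)$. If $W_{\sigma}\subset\{1,s_k\}$, the reflection $w_{i-1}^{-1}w_i$ does not fix $\sigma$, because it differs from $s_k$. In either case (E2) shows that the $i$-th rank one operator is holomorphic at $\lambda_0$. Hence $R_1,\ldots,R_4$ are holomorphic there.

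Suppose that for some $f$, one of $R_5(\lambda)f$ and $R_6(\lambda)f$ has a pole at $\lambda_0$. Let $m\geq1$ be the larger of the two pole orders, and let $t$ be a linear coordinate on $\ell$ vanishing at $\lambda_0$. The pole of $\mathcal{E}(f,\lambda)$ at $\lambda_0$ has order at most $m$. Indeed, otherwise its leading coefficient would be a nonzero automorphic form with no cuspidal components, contradicting (E3). Put
\begin{align*}
\varphi=\lim_{\lambda\to\lambda_0}t^m\mathcal{E}(f,\lambda),\qquad
\varphi_j=\lim_{\lambda\to\lambda_0}t^mR_j(\lambda)f\quad(j=5,6).
\end{align*}
Then $\varphi$ is an automorphic form, whose only cuspidal component is its constant term $\varphi_5+\varphi_6$ along $Q$. Here $\varphi_j$ belongs to the representation induced from $(w_j\sigma)_{w_j\lambda_0}$, and at least one $\varphi_j$ is nonzero.

These two points of $\mathfrak{X}$ are distinct. To see this note that $w_6^{-1}w_5=s_{k'}$. This reflection fixes no non-real point of $\ell$, and under our second assumption it does not belong to $W_{\sigma}$.

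\begin{claim}\label{claim:L2}
The form $\varphi$ is square-integrable.
\end{claim}
\begin{claim}\label{claim:real}
If $h$ is as in \textup{(E4)} and $h(-\overline{\lambda})=\overline{h(\lambda)}$, then $h(\lambda_0)$ is real.
\end{claim}

We prove the claims below. Apply Claim~\ref{claim:real} to $h=e^{bq}$ for all $b>0$. It follows that $q(\lambda_0)$ is real. By \eqref{eq:symmetries}, $\beta_4(\lambda_0)^2$ is real, and since $\Real\beta_4(\lambda_0)>0$, the point $\lambda_0$ is real. Therefore we must be in the case $W_{\sigma}\subset\{1,s_k\}$. Then $\beta_4$ is $W_{\sigma}$-invariant, and Claim~\ref{claim:real} also applies to $h=\sqrt{-1}\,\beta_4e^{q}$. But this function takes a nonzero purely imaginary value at $\lambda_0$. This contradiction proves the theorem.

\begin{proof}[Proof of Claim~\ref{claim:L2}]
The exponents of $\varphi$ are among $w_6\lambda_0=-\lambda_0$ and $w_5\lambda_0=-s_{k'}\lambda_0$. By \eqref{eq:symmetries}, the values of $(\beta_3,\beta_4)$ on them are
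\begin{align*}
-(\beta_3(\lambda_0),\beta_4(\lambda_0)),\qquad-(\beta_3(\lambda_0),\beta_2(\lambda_0)).
\end{align*}
All of these have negative real part. Since $\beta_3$ and $\beta_4$ are positive multiples of the fundamental coweights, (E3) applies.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:real}]
Unfolding $\theta_{\Phi}$ against the constant term of $\varphi$ gives, for suitable measures,
\begin{align}\label{eq:unfolding}
\langle\theta_{\Phi},\varphi\rangle=\sum_{j=5}^6\big\langle\Phi\big((w_j\sigma)_{-w_j\overline{\lambda}_0}\big),\varphi_j\big\rangle
\end{align}
(see \cite[II.1.12]{MW}). The two points at which $\Phi$ is evaluated are distinct, so the right hand side is nonzero for some $\Phi$. By Claim~\ref{claim:L2}, $\varphi$ therefore has a nonzero orthogonal projection $\varphi'$ to $L^2_{\mathfrak{X}}$. The function $h$ takes the value $h(-\overline{\lambda}_0)=\overline{h(\lambda_0)}$ at both points. Hence \eqref{eq:unfolding} implies
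\begin{align*}
\langle\theta_{\Phi},\Delta(h)\varphi'\rangle=\langle\theta_{h\Phi},\varphi\rangle=\overline{h(\lambda_0)}\langle\theta_{\Phi},\varphi'\rangle
\end{align*}
for all $\Phi$. Thus $h(\lambda_0)$ is an eigenvalue of the self-adjoint operator $\Delta(h)$.
\end{proof}

\section{Computation of the operators with unramified data}\label{local}
\subsection{The Euler products}\label{euler}
The dual group $\widehat{H}$ is the derived group of $\widehat{L}$. Grade the Lie algebra $\widehat{\mathfrak{v}}$ dual to $V$ by the coefficients $(i,j)$ of $\alpha_7^{\vee}$ and $\alpha_8^{\vee}$. As a representation of $\widehat{H}$ it has six pieces,
\begin{align*}
\widehat{\mathfrak{v}}_{1,0}\cong\widehat{\mathfrak{v}}_{1,1}\cong r,\qquad
\widehat{\mathfrak{v}}_{2,1}\cong r^{\vee},\qquad
\widehat{\mathfrak{v}}_{0,1}\cong\widehat{\mathfrak{v}}_{3,1}\cong\widehat{\mathfrak{v}}_{3,2}\cong1.
\end{align*}
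We take the first isomorphism as the choice of $r$. The other choice replaces $\pi$ by $\pi^{\vee}$. Put
\begin{align*}
c(s,\chi)=\frac{L^S(s,\pi\times\chi)}{L^S(s+1,\pi\times\chi)},\qquad
z(s,\chi)=\frac{L^S(s,\chi)}{L^S(s+1,\chi)},
\end{align*}
and let $c^{\vee}(s,\chi)$ be the first quotient with $\pi^{\vee}$ instead of $\pi$. These $L$-functions are meromorphic by \cite{La1}.

From here on, sections take the form $f=f_S\otimes f^0$, where $f^0$ is the normalized unramified vector outside $S$. The Gindikin--Karpelevich formula (\cite{La1}) gives
\begin{align}\label{eq:GK}
M(w,\lambda)f=C(w,\lambda)\,M_S(w,\lambda)f_S\otimes f^0,
\end{align}
where $M_S$ is the product of the local intertwining operators over $S$. The scalar $C(w_j,\lambda)$ is the product of the factors attached to $\beta_1,\ldots,\beta_j$, according to the rule
\begin{align}\label{eq:factors}
\begin{array}{ll}
x\mapsto c(x,\mu),&y\mapsto z(y,\nu),\\
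x+y\mapsto c(x+y,\mu\nu),&3x+y\mapsto z(3x+y,\mu^3\nu),\\
2x+y\mapsto c^{\vee}(2x+y,\mu^2\nu),\qquad&3x+2y\mapsto z(3x+2y,\mu^3\nu^2).
\end{array}
\end{align}

The next claim says that the places of $S$ cannot contribute zeros. By the order of a family of operators we mean the minimum of the orders of its values on standard $K$-finite sections.
\begin{claim}\label{claim:nonvanishing}
Let $w\in W$. The order of $M_S(w,\lambda)$ along any line is at most $0$. If $M_S(w,\lambda)$ has no pole along $\ell$, its restriction to $\ell$ has order at most $0$ at every point.
\end{claim}
\begin{proof}
In the compact picture, $M_S(w,\lambda)$ is a meromorphic family of continuous operators on smooth vectors (\cite[10.1.6]{Wal}, \cite[IV.1]{W}). The $K$-finite vectors are dense, so the orders can be computed on smooth vectors.

Let $\overline{V}$ be the unipotent radical opposite to $V$, and put $\overline{V}_w=\overline{V}\cap w^{-1}Vw$. Choose $\phi\in C_c^{\infty}(\overline{V}(F_S))$ whose integral over $\overline{V}_w(F_S)$ is $1$, and a smooth vector $\xi\ne0$ of $\sigma_S$. Let $f_{\lambda}$ be the vector supported in the open set $Q(F_S)\overline{V}(F_S)w^{-1}$ such that $f_{\lambda}(\overline{v}w^{-1})=\phi(\overline{v})\xi$. This is an entire family of smooth vectors, and
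\begin{align*}
M_S(w,\lambda)f_{\lambda}(1)=\int\limits_{\overline{V}_w(F_S)}f_{\lambda}(\overline{v}w^{-1})\,d\overline{v}=\xi.
\end{align*}
The identity holds in the domain of convergence, and hence everywhere. It rules out a zero of $M_S(w,\lambda)$ along a line, as well as a zero of its restriction to $\ell$.
\end{proof}

\begin{lemma}\label{lemma:rank one}
Let $\Real(s_0)>0$.
\begin{enumerate}
\item If $s_0$ is not real or $\chi^3\ne1$, then $c(s,\chi)$ and $L^S(s,\pi\times\chi)$ are holomorphic at $s_0$, and
\begin{align}\label{eq:telescope}
\ord_{s_0}L^S(s,\pi\times\chi)=\sum_{i\geq0}\ord_{s_0+i}c(s,\chi)
\end{align}
is a finite sum of non-negative terms.
\item If $c(s,1)$ has a pole at $s_0$, then the pole is simple and $c^{\vee}(s,\chi)=c(s,\chi)$ for all $\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $(\mu,\nu)=(\chi,1)$ and $w=s_7$ in \eqref{eq:GK}. By Claim~\ref{claim:nonvanishing}, $\ord_{s_0}c(s,\chi)$ is at least the order of $M(s_7,\lambda)$ along $x=s_0$. Under the hypothesis of the first part, the latter is non-negative by (E2) and Claim~\ref{claim:stabilizer}. The same applies at $s_0+i$ for all $i\geq0$. Since the Euler product is holomorphic and nonzero for $\Real(s)\gg0$, the sum in \eqref{eq:telescope} telescopes.

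If $c(s,1)$ has a pole at $s_0$, so does $M(s_7,\lambda)$. By (E2) the pole is simple and $s_7\pi\cong\pi$. The element $s_7$ carries $\widehat{\mathfrak{v}}_{1,0}$ to the opposite root space, which is its dual. Hence $r(t_v)$ and $r^{\vee}(t_v)$ have the same eigenvalues for all $v\notin S$.
\end{proof}

\begin{lemma}\label{lemma:scalar}
Assume that the factor attached to $\beta_1$ in \eqref{eq:factors} has a simple pole at $a$. Let $C_j$ be the restriction to $\ell$ of the product of the factors attached to $\beta_2,\ldots,\beta_j$. Then at every $\lambda_0\in\ell$,
\begin{align*}
\ord_{\lambda_0}C_j\geq\ord_{\lambda_0}R_j,
\end{align*}
where $R_j$ is restricted to the sections unramified outside $S$.
\end{lemma}
\begin{proof}
The forms $\beta_2,\ldots,\beta_6$ are non-constant on $\ell$, so $C(w_j,\lambda)$ has exactly a simple pole along $\ell$. The pole of $M(w_j,\lambda)$ along $\ell$ is at most simple. By \eqref{eq:GK}, $M_S(w_j,\lambda)$ has no pole along $\ell$, and $R_j$ is a nonzero constant multiple of $C_j\cdot M_S(w_j,\lambda)|_{\ell}$. Now use the second part of Claim~\ref{claim:nonvanishing}.
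\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}\label{proof main}
Increasing $a$ strengthens the assertion, so we may take $a$ to be the largest integer at which $L^S(s,\pi)$ has a pole. Then $c(s,1)$ has a pole at $a$. By Lemma~\ref{lemma:rank one} it is simple, and $c^{\vee}=c$. Let $e=\ord_{\rho}L^S(s,\chi)$, and use the construction of \S~\ref{residues} with
\begin{align*}
k=7,\qquad(\mu,\nu)=(1,\chi),\qquad\lambda_0=(a,\rho-1).
\end{align*}
The real part of $\beta_4(\lambda_0)=3a-2+2\rho$ is greater than $1$. Since $\rho$ is not exceptional, either $\lambda_0$ is not real, or $W_{\sigma}\subset\{1,s_7\}$ by Claim~\ref{claim:stabilizer}. Theorem~\ref{theorem:holomorphy} shows that $R_6$ is holomorphic at $\lambda_0$.

Because $w_5=s_8w_6$, (E1) gives
\begin{align}\label{eq:step back}
R_5(\lambda)=M(s_8,-\lambda)R_6(\lambda),\qquad\lambda\in\ell.
\end{align}
The coroot $\alpha_8^{\vee}$ takes values in $Z$, and $(w_6\sigma)_{-\lambda}$ restricts on it to the character $\chi^{-1}|\cdot|^{-y}$. Thus $M(s_8,-\lambda)$ is given by the intertwining integral of $\SL_2$ for this character. Its local factors converge absolutely, and are holomorphic, for $\Real(-y)>0$. On sections unramified outside $S$, it is therefore the product of $z(-y,\chi^{-1})$ and an operator which is holomorphic at $\lambda_0$.

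At $\lambda_0$ we have $-y=1-\rho$. The local factors of Hecke $L$-functions have neither zeros nor poles in $\Real(s)>0$. By Hecke's functional equation, $L^S(s,\chi^{-1})$ then has order $e$ at $1-\rho$. It is holomorphic and nonzero at $2-\rho$. Hence \eqref{eq:step back} implies $\ord_{\lambda_0}R_5\geq e$, and by Lemma~\ref{lemma:scalar}, $\ord_{\lambda_0}C_5\geq e$.

According to \eqref{eq:table} and \eqref{eq:factors},
\begin{align*}
C_5=z(3a+y,\chi)\,c(2a+y,\chi)\,z(3a+2y,\chi^2)\,c(a+y,\chi).
\end{align*}
At $y=\rho-1$, the arguments of both factors $z$ have real part greater than $1$, so these factors are holomorphic and nonzero. We conclude that
\begin{align}\label{eq:two terms}
\ord_{\rho+a-1}c(s,\chi)+\ord_{\rho+2a-1}c(s,\chi)\geq e.
\end{align}
Now apply \eqref{eq:telescope} with $s_0=\rho+j$, where $0\leq j\leq a-1$. All of its terms are non-negative, and the two summands of \eqref{eq:two terms} are distinct terms among them. This is the required inequality.

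Finally, the zeros of $L^S(s,\chi)$ in $\Real(s)>0$ lie in $\Real(s)<1$, and by Lemma~\ref{lemma:rank one} the numerator of \eqref{eq:26} is holomorphic at the non-exceptional points of $\Real(s)>0$. The case $j=0$ gives the holomorphy of \eqref{eq:26}.\qed

\medskip
For generic representations we can complete the $L$-function. Denote by $\Lambda(s,\pi\times\chi)$ the product over all places of the local factors defined in \cite{Sh}, and by $\Lambda(s,\chi)$ the completed Hecke $L$-function.
\begin{corollary}\label{cor:generic}
Let $H$ be split and $\pi$ be globally generic. Assume that $\pi_v$ is tempered for $v\in S$, and that $L^S(s,\pi)$ has a pole at $s=1$. Then $\Lambda(s,\pi\times\chi)/\Lambda(s,\chi)$ is entire if $\chi^6\neq1$. For the remaining characters it has at most finitely many poles, all of them real.
\end{corollary}
\begin{proof}
The local factors of $\Lambda(s,\pi\times\chi)$ at $S$ are holomorphic in $\Real(s)>0$. This is \cite{HO} at the finite places, and at the archimedean places it follows from their expression in terms of the Langlands parameter. By Theorem~\ref{theo:main}, the quotient is holomorphic at the non-exceptional points of $\Real(s)\geq1/2$. It is also holomorphic for $\Real(s)\gg0$. By Lemma~\ref{lemma:rank one}, $L^S(s,\pi^{\vee})=L^S(s,\pi)$, so the same is true for $\pi^{\vee}$ and $\chi^{-1}$. The functional equations of Hecke and of Shahidi \cite[Theorem~7.7]{Sh} then cover $\Real(s)\leq1/2$.
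\end{proof}

\subsection{Proof of Theorem~\ref{theo:left}}\label{proof left}
Take $k=8$, $a=1$ and $(\mu,\nu)=(\chi,1)$, and write the points of $\ell$ as $\lambda=(s,1)$. Then $\beta_4(\lambda)=2s+1$. The factor attached to $\beta_1$ is $z(y,1)$, which has a simple pole at $y=1$.

Let $s_0$ be a non-exceptional point with $\Real(s_0)>-1/2$. By Theorem~\ref{theorem:holomorphy} and Claim~\ref{claim:stabilizer}, $R_6$ is holomorphic at $(s_0,1)$. By Lemma~\ref{lemma:scalar} so is
\begin{align*}
C_6&=c(s+1,\chi)\,z(3s+2,\chi^3)\,c^{\vee}(2s+1,\chi^2)\,z(3s+1,\chi^3)\,c(s,\chi)\\
&=\frac{L^S(s,\pi\times\chi)\,L^S(2s+1,\pi^{\vee}\times\chi^2)\,L^S(3s+1,\chi^3)}
{L^S(s+2,\pi\times\chi)\,L^S(2s+2,\pi^{\vee}\times\chi^2)\,L^S(3s+3,\chi^3)}.
\end{align*}
The first two factors of the denominator are holomorphic at $s_0$ by Lemma~\ref{lemma:rank one}, applied to $(\pi,\chi)$ and to $(\pi^{\vee},\chi^2)$. The third is an absolutely convergent Euler product. Hence the numerator is holomorphic at $s_0$.\qed

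\begin{remark}\label{remark:limits}
Two obstacles separate Theorem~\ref{theo:left} from a functional equation. First, our argument does not prevent a pole of $L^S(s,\pi\times\chi)$ from being cancelled by a zero of one of the other two factors. Second, reaching $\Real(s)>-1$ in the same way would call for a character of $\GL_3$ in place of $\GL_2$. The resulting diagram is that of affine $E_8$, whose Weyl group has no longest element.
\end{remark}

\begin{thebibliography}{CFGK}

\bibitem[CFGK]{CFGK} Y.~Cai, S.~Friedberg, D.~Ginzburg and E.~Kaplan, \emph{Doubling constructions and tensor product $L$-functions: the linear case}, Invent. Math. \textbf{217} (2019).

\bibitem[CFK]{CFK} Y.~Cai, S.~Friedberg and E.~Kaplan, \emph{Doubling constructions: global functoriality for non-generic cuspidal representations}, arXiv:1802.02637.

\bibitem[CG]{CG} J.~B. Conrey and A.~Ghosh, \emph{On the Selberg class of Dirichlet series: small degrees}, Duke Math. J. \textbf{72} (1993).

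\bibitem[GJ]{GJ} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978).

\bibitem[G]{G} D.~Ginzburg, \emph{On standard $L$-functions for $E_6$ and $E_7$}, J. Reine Angew. Math. \textbf{465} (1995).

\bibitem[GS]{GS} D.~Ginzburg and D.~Soudry, \emph{Poles of Eisenstein series on general linear groups induced from two Speh representations}, arXiv:2410.23026.

\bibitem[He]{He} D.~G. Hegde, \emph{Poles of unramified degenerate Eisenstein series}, arXiv:2401.13093.

\bibitem[HO]{HO} V.~Heiermann and E.~Opdam, \emph{On the tempered $L$-function conjecture}, Amer. J. Math. \textbf{135} (2013).

\bibitem[HZ]{HZ} J.~Hundley and Q.~Zhang, \emph{Adjoint $L$-functions for $\GL(3)$ and $\mathrm{U}(2,1)$}, Int. Math. Res. Not. (2021).

\bibitem[JZ]{JZ} H.~Jacquet and D.~Zagier, \emph{Eisenstein series and the Selberg trace formula. II}, Trans. Amer. Math. Soc. \textbf{300} (1987).

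\bibitem[K]{K} H.~H. Kim, \emph{Langlands--Shahidi method and poles of automorphic $L$-functions: application to exterior square $L$-functions}, Canad. J. Math. \textbf{51} (1999).

\bibitem[KS]{KS} H.~H. Kim and F.~Shahidi, \emph{Symmetric cube $L$-functions for $\GL_2$ are entire}, Ann. of Math. \textbf{150} (1999).

\bibitem[La1]{La1} R.~P. Langlands, \emph{Euler products}, Yale University Press, 1971.

\bibitem[La2]{La2} R.~P. Langlands, \emph{On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. \textbf{544}, Springer, 1976.

\bibitem[Liu]{Liu} B.~Liu, \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, arXiv:2612.28560.

\bibitem[M]{M} C.~M{\oe}glin, \emph{Image des op\'erateurs d'entrelacements normalis\'es et p\^oles des s\'eries d'Eisenstein}, arXiv:0906.4421.

\bibitem[MW]{MW} C.~M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. \textbf{113}, Cambridge University Press, 1995.

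\bibitem[Sh]{Sh} F.~Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. \textbf{132} (1990).

\bibitem[Shim]{Shim} G.~Shimura, \emph{On the holomorphy of certain Dirichlet series}, Proc. London Math. Soc. \textbf{31} (1975).

\bibitem[W]{W} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003).

\bibitem[Wal]{Wal} N.~R. Wallach, \emph{Real reductive groups II}, Academic Press, 1992.

\bibitem[Y]{Y} L.~Yang, \emph{Holomorphy of adjoint $L$-functions for $\GL(n)$: $n\leq4$}, Math. Ann. \textbf{381} (2021).

\end{thebibliography}

\end{document}
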